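\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Prescribed packing dimensions of sections in all dimensions}
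\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\leq k<n$. We show that every Borel function from the affine
$k$-planes of $\R^n$ to $[0,k]$ agrees almost everywhere with the packing
dimension of the sections of a closed set. This settles in all dimensions a
problem arising from examples of Falconer, J\"arvenp\"a\"a and Mattila, which
Cs\"ornyei solved in the plane. The proof places a bi-Lipschitz copy of a given
uniformly disconnected compact set in each plane of a family of full measure,
so that no plane of the family meets the copy placed in another. We show that
this can be done exactly when the set has zero logarithmic capacity.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\leq k<n$, put $m=n-k$, and let $A(n,k)$ be the space of affine
$k$-planes in $\R^n$. The \emph{section function} of a Borel set
$E\subset\R^n$ is
\begin{equation}\label{eq:def}
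 f_E(V)=\dimP(E\cap V),\qquad V\in A(n,k),
\end{equation}
where $\dimP$ is packing dimension and $\dimP\emptyset=0$. The slicing problem
for packing dimension asks which functions are of this form, up to sets of
planes of measure zero.

For Hausdorff dimension the corresponding function is strongly constrained.
Marstrand \cite{Marstrand} and Mattila \cite{Mattila1975} proved that if
$s>m$ and $0<\HH^s(E)<\infty$, then in almost every direction a set of planes of
positive measure meets $E$ in dimension $s-m$. Some of this rigidity survives
for packing dimension. It is almost surely constant under projections
\cite{FH}, and there is an analogous result for slices of measures with finite
$s$-energy for some $s>m$ \cite{JM}. Falconer and J\"arvenp\"a\"a \cite{FJ}
found a formula for the essential supremum of $f_E$ over the planes with a given
direction. Falconer, J\"arvenp\"a\"a and Mattila \cite{FJM} then showed that the
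packing dimensions of sections can depend essentially on the direction. Their
examples lead to the following question.

\begin{quote}
Is every Borel function $f\colon A(n,k)\to[0,k]$ equal almost everywhere to
the section function of a Borel set?
\end{quote}

Cs\"ornyei \cite{Csornyei} proved that the answer is yes for lines in $\R^2$.
For $n\geq3$ the known results are the examples of \cite{FJM} and the
sufficient conditions for independence of direction in \cite{JM,JJL}. As far as
we know, the question has remained open there. Products of planar examples only
give functions that depend on a few coordinates of $V$. Moreover, when $k\geq2$
two sections can overlap in a set of positive dimension.

We give an affirmative answer for all $n$ and $k$, with a closed set and with an
arbitrary measure on the space of planes.

\begin{theorem}\label{thm:main}
Let $1\leq k<n$, let $\lambda$ be a $\sigma$-finite Borel measure on $A(n,k)$,
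and let $f\colon A(n,k)\to[0,k]$ be Borel. There is a closed set $E\subset\R^n$
such that
\begin{equation}\label{eq:main}
 \dimP(E\cap V)=f(V)\quad\text{for $\lambda$-almost every $V\in A(n,k)$.}
\end{equation}
If $f$ vanishes outside a compact subset of $A(n,k)$, then $E$ can be chosen
compact.
\end{theorem}

We deduce this from a second theorem, which determines how large the sections
can be while remaining independent of one another. A compact set
$C\subset\R^k$ is \emph{polar} if it has zero logarithmic capacity, that is, if
\[
 I_{\log}(\nu):=\iint\log^+\frac1{|x-y|}\,d\nu(x)\,d\nu(y)=\infty
\]
for every Borel probability measure $\nu$ on $C$. An \emph{$r$-chain} is a finite
sequence of points with consecutive distances less than $r$. The set $C$ is
\emph{uniformly disconnected} if there is $D\geq1$ such that, for every $r>0$,
each $r$-chain in $C$ has diameter at most $Dr$. Both properties are preserved by
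bi-Lipschitz maps.

\begin{theorem}\label{thm:copies}
Let $1\leq k<n$, and let $C\subset\R^k$ be nonempty, compact and uniformly
disconnected. The following are equivalent.
\begin{enumerate}
\item[(a)] $C$ is polar.
\item[(b)] For every $\sigma$-finite Borel measure $\lambda$ on $A(n,k)$ there
are a Borel set $\cG\subset A(n,k)$ of full measure and a Borel map
$\Phi\colon\cG\times C\to\R^n$ such that each $\Phi(V,\cdot)$ is a bi-Lipschitz
embedding of $C$ into $V$, and
\begin{equation}\label{eq:private}
 \Phi(V,C)\cap W=\emptyset\qquad(V,W\in\cG,\ V\neq W).
\end{equation}
\item[(c)] The conclusion of {\rm(b)} holds for the isometry-invariant measure
on $A(n,k)$.
\end{enumerate}
\end{theorem}

Polar sets have Hausdorff dimension zero, but they can have any packing
dimension. This accounts for the different behaviour of the two dimensions.
Theorem~\ref{thm:copies} appears to be new even for lines in the plane.

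The main step is a statement about real-valued affine functions, in which the
codimension plays no role. Call a map $u\colon C\to\R^k$ \emph{$\eps$-small} if
$|u(c)|\leq\eps$ and $|u(c)-u(c')|\leq\eps|c-c'|$ for all $c,c'\in C$.

\begin{proposition}\label{prop:key}
Let $C\subset\R^k$ be nonempty, compact, uniformly disconnected and polar. Let
$\cK$ be a compact set of affine functions $\R^k\to\R$, let $\mu$ be a finite
Borel measure on $\cK$, and let $1\leq l\leq k$ and $\eps>0$. Then there are
$\delta>0$, a Borel set $\cB\subset\cK$ with $\mu(\cB)\leq\eps$, and a Borel map
$L\mapsto u_L$ from $\cK$ to a finite set of $\eps$-small maps, such that
\begin{equation}\label{eq:key}
 \bigl|(L-L')(c+u_L(c))\bigr|\geq\delta
\end{equation}
whenever $c\in C$, $L\in\cK$, $L'\in\cK\setminus\cB$ and
$|\partial_l(L-L')|\geq\eps$.
\end{proposition}

To prove it we slice $\R^{k+1}$ by parallel $2$-planes, one for each cluster of
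$C$, and build a Venetian blind in each slice. The gradual turning of the slats
goes back to Besicovitch. For related constructions see
\cite{Davies,Falconer1986,Keich,FJM,CFMMT}. Here the slats of a cluster turn at
a speed equal to its equilibrium mass, which is what gives the exact threshold.
Capacity on trees \cite{Lyons} has been used before for Kakeya sets with
restricted directions \cite{BK,Kakeya2026}.

Section~2 contains the proof of Proposition~\ref{prop:key}. The two theorems are
proved in Section~3.

\section{Proof of Proposition 1.3}

Throughout this section $C$ is as in Proposition~\ref{prop:key}, with uniform
disconnectedness constant $D$. Put $r_0=1+\diam C$ and $r_j=2^{-j}r_0$. Let
$\cQ_j$ be the partition of $C$ in which two points belong to the same class if
an $r_j$-chain in $C$ joins them. These partitions are finite and nested, their
members are open and closed in $C$, and $\cQ_0=\{C\}$. Moreover,
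\begin{equation}\label{eq:clusters}
 \diam Q\leq Dr_j,\qquad \operatorname{dist}(Q,Q')\geq r_j
 \qquad(Q,Q'\in\cQ_j,\ Q\neq Q').
\end{equation}
We regard the members of the $\cQ_j$ as the nodes of a tree with root $C$. A set
that occurs at several levels counts as several nodes. Write $Q_j(c)$ for the
member of $\cQ_j$ containing $c$, and fix a point $c_Q\in Q$ for each node $Q$.

We need two lemmas. The first is the standard equilibrium property of capacity
on a tree, and we include its short proof.

\begin{lemma}\label{lem:weights}
For all $M,\eta>0$ there are $J\geq1$ and a Borel measure $\rho$ on $C$ such that
$\rho(C)\leq\eta$ and
\begin{equation}\label{eq:potential}
 \sum_{j=1}^J\rho(Q_j(c))=M\qquad(c\in C).
\end{equation}
\end{lemma}

\begin{proof}
For a probability measure $\nu$ on $C$, put
\[
 U_J^\nu(c)=\sum_{j=1}^J\nu(Q_j(c)),\qquad
 \mathcal E_J(\nu)=\int U_J^\nu\,d\nu=\sum_{j=1}^J\sum_{Q\in\cQ_j}\nu(Q)^2 .
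\]
Each $\mathcal E_J$ is weakly continuous. Two points at distance less than $r_j$
lie in the same member of $\cQ_j$, and $I_{\log}(\nu)=\infty$. Hence
$\mathcal E_J(\nu)$ increases to infinity with $J$ for every $\nu$. By
compactness, $\alpha_J:=\min_\nu\mathcal E_J(\nu)\to\infty$.

Let $\nu$ be a minimizer. Comparing it with $(1-t)\nu+t\delta_c$ for small $t>0$
gives $U_J^\nu(c)\geq\alpha_J$ for all $c$. Since $\int U_J^\nu\,d\nu=\alpha_J$,
equality holds on every $Q\in\cQ_J$ with $\nu(Q)>0$. Given any $c$, let $j\leq J$
be the largest index with $\nu(Q_j(c))>0$, and choose $c'\in Q_j(c)$ with
$\nu(Q_J(c'))>0$. Then $U_J^\nu(c)\leq U_J^\nu(c')=\alpha_J$. So
$U_J^\nu\equiv\alpha_J$, and we take $\rho=M\nu/\alpha_J$ with $J$ large.
\end{proof}

The second lemma constructs the blind. It is essential that $\beta$ does not
depend on $\eta$.

\begin{lemma}\label{lem:blind}
Let $R\geq1$ and $0<\eps\leq1$. There is $\beta=\beta(C,R,\eps)>0$ such that, for
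every $\eta>0$, there are sets $\Omega_{p,h}\subset\R^k\times\R$, indexed by
$(p,h)\in[0,1]^2$, with the following properties.
\begin{enumerate}
\item[(i)] The set $\{(p,h,z):z\in\Omega_{p,h}\}$ is open in
$[0,1]^2\times\R^{k+1}$.
\item[(ii)] If $L$ is affine, $|\nabla L|\leq\beta$ and $|L(0)|\leq R$, then for
each $(p,h)$ there is an $\eps$-small map $u$ such that
$(x,L(x))\in\Omega_{p,h}$ for all $x\in(\id+u)(C)$.
\item[(iii)] If $L'$ is affine, $|\nabla L'|\leq R$ and $|\partial_1L'|\geq\eps$,
then the set of $(p,h)$ for which the graph of $L'$ meets $\Omega_{p,h}$ has
Lebesgue measure at most $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
 T=1+\frac1\eps,\qquad M=2T-1,\qquad \kappa=\frac{\eps}{16r_0},\qquad
 \beta=\min\Bigl\{\frac{\kappa}{2DT},\ \frac1{1+\max_{c\in C}|c|}\Bigr\}.
\]
Then $\kappa\leq1/16$ and
\begin{equation}\label{eq:beta}
 2DT\beta\leq\kappa,\qquad T\beta\leq\tfrac12,\qquad(2D+1)\beta\leq1 .
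\end{equation}
Let $J$ and $\rho$ be given by Lemma~\ref{lem:weights} for this $M$, with
$\rho(C)\leq1$. How small $\rho(C)$ must be is decided at the end. We only use
nodes of level at most $J$.

\smallskip
\emph{Step 1: the slats.} Fix $p\in[0,1]$. Put $p_C=p-T$ for the root, and
$p_Q=p_P+\rho(Q)$ when $Q$ is a child of $P$. By \eqref{eq:potential},
\begin{equation}\label{eq:sweep}
 -T\leq p_C\leq-1/\eps,\qquad 1/\eps\leq p_{Q_J(c)}\leq T\qquad(c\in C).
\end{equation}
In particular $|p_Q|\leq T$ for all $Q$.

To each node $Q$ we attach a finite list of \emph{slats}. A slat of $Q$ is a pair
$(Y,g)$, where $Y$ is a compact interval and $g\colon\R\to\R$ is affine with
slope $p_Q$. It represents the segment
\[
 \{(c_Q+g(y)e_1,\,y):y\in Y\}\subset\R^k\times\R .
\]
Let $\ell=\kappa/T$. The root has one slat for each
$y_0\in\ell\mathbb Z\cap[-R-3,R+3]$, namely
\[
 Y=[y_0-2\ell,y_0+2\ell],\qquad g(y)=p_C(y-y_0).
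\]
Now let $Q\in\cQ_j$ be a child of $P$. For each slat $(Y,g)$ of $P$, divide $Y$
into $1+\lfloor|Y|\rho(Q)/(\kappa r_j)\rfloor$ equal closed intervals $Y'$. Then
\begin{equation}\label{eq:cut}
 |Y'|\,\rho(Q)\leq\kappa r_j .
\end{equation}
Each such $Y'$, with midpoint $y'$, gives the slat
\begin{equation}\label{eq:child}
 \bigl(Y'+[-r_j,r_j],\ \ y\mapsto g(y)+\rho(Q)(y-y')\bigr)
\end{equation}
of $Q$. Since $\rho(Q)\leq1$, every slat $(Y,g)$ of $Q$ satisfies
\begin{equation}\label{eq:short}
 |Y|\,\rho(Q)\leq3r_j .
\end{equation}

Let $N_Q$ be the open $(D+3)r_j$-neighbourhood of the union of the segments of
$Q\in\cQ_j$, and define
\[
 \Omega_p=\bigcup_{c\in C}\ \bigcap_{j=1}^JN_{Q_j(c)},\qquad
 \Omega_{p,h}=\Omega_p+(0,h).
\]
The intervals of the slats do not depend on $p$, and their functions depend
continuously on $p$. This proves (i).

\smallskip
\emph{Step 2: counting the slats.} For $Q\in\cQ_j$, let $n_Q$ be the number of
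slats of $Q$, let $\Lambda_Q$ be the sum of the lengths of their intervals, and
put $w_Q=r_jn_Q$. If $Q$ is a child of $P$, the construction gives
\[
 \Lambda_Q=\Lambda_P+2w_Q,\qquad
 w_Q\leq\tfrac12w_P+\Lambda_P\,\rho(Q)/\kappa .
\]
Therefore
\[
 \Lambda_Q+2w_Q=\Lambda_P+4w_Q
 \leq\bigl(1+4\rho(Q)/\kappa\bigr)(\Lambda_P+2w_P).
\]
By \eqref{eq:potential}, every node satisfies
$\Lambda_Q\leq K_1:=(\Lambda_C+2w_C)e^{4M/\kappa}$. This constant depends only on
$C$, $R$ and $\eps$. Hence
\[
 \sum_{j=1}^Jw_{Q_j(c)}=\tfrac12(\Lambda_{Q_J(c)}-\Lambda_C)\leq K_1
 \qquad(c\in C).
\]
Integrating with respect to $\rho$, we obtain
\begin{equation}\label{eq:count}
 \sum_{j=1}^J\sum_{Q\in\cQ_j}\rho(Q)w_Q\leq K_1\rho(C).
\end{equation}

\smallskip
\emph{Step 3: proof of {\rm(ii)}.} Replacing $L$ by $L-h$, we may assume that
$h=0$ and $|L(0)|\leq R+1$. For every node $Q$ we choose a slat $(Y_Q,g_Q)$ of $Q$
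and a number $y_Q\in Y_Q$ such that
\begin{equation}\label{eq:hit}
 y_Q=L(c_Q+s_Qe_1),\qquad\text{where } s_Q=g_Q(y_Q).
\end{equation}
Since $|p_Q\,\partial_1L|\leq1/2$, this equation has a unique real solution $y_Q$
for any slat of $Q$. We must choose the slat so that the solution lies in $Y_Q$.

At the root we have $|L(c_C)|\leq R+2$, so we can choose a slat with
$|L(c_C)-y_0|\leq\ell$. Equation \eqref{eq:hit} becomes
$(1-p_C\partial_1L)(y_C-y_0)=L(c_C)-y_0$. Hence $y_C\in Y_C$ and
$|s_C|\leq2\kappa$.

Suppose that the choice has been made for $P$, and let $Q\in\cQ_j$ be a child of
$P$. Take a subinterval $Y'$ of $Y_P$ that contains $y_P$, and let $(Y_Q,g_Q)$ be
the corresponding slat \eqref{eq:child}. By \eqref{eq:clusters}, \eqref{eq:cut}
and \eqref{eq:hit},
\[
 |y_Q-y_P|\leq\beta\bigl(2Dr_j+|s_Q-s_P|\bigr),\qquad
 |s_Q-s_P|\leq T|y_Q-y_P|+\kappa r_j .
\]
Substituting the first inequality into the second and using \eqref{eq:beta}, we
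get
\begin{equation}\label{eq:increment}
 |s_Q-s_P|\leq4\kappa r_j,\qquad |y_Q-y_P|\leq r_j .
\end{equation}
In particular $y_Q\in Y_Q$, as required.

Define $u(c)=s_{Q_J(c)}e_1$. Summing \eqref{eq:increment} gives
\begin{equation}\label{eq:tail}
 |u(c)-s_{Q_j(c)}e_1|\leq4\kappa r_j\qquad(0\leq j\leq J).
\end{equation}
Thus $|u(c)|\leq2\kappa+4\kappa r_0\leq\eps$. If $Q_J(c)=Q_J(c')$, then
$u(c)=u(c')$. Otherwise let $j\geq1$ be the first level at which $c$ and $c'$ are
separated. By \eqref{eq:tail} and \eqref{eq:clusters},
\[
 |u(c)-u(c')|\leq8\kappa r_{j-1}=16\kappa r_j\leq\eps|c-c'| .
\]
So $u$ is $\eps$-small.

Finally, let $x=c+u(c)$ and $Q=Q_j(c)$. Then $|x-c_Q-s_Qe_1|\leq(D+1)r_j$, and
hence $|L(x)-y_Q|\leq r_j$. The point $(c_Q+s_Qe_1,y_Q)$ lies on a segment of $Q$,
so $(x,L(x))\in N_Q$. This holds for all $1\leq j\leq J$, which proves (ii).

\smallskip
\emph{Step 4: proof of {\rm(iii)}.} Write $L'(x)=a\cdot x+b$, and put $q=1/a_1$
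and $F(x,y)=y-a\cdot x$. The graph of $L'$ meets $\Omega_{p,h}$ if and only if
$b-h\in F(\Omega_p)$.

Call a node $Q$ of positive level \emph{aligned} if $|p_Q-q|\leq\rho(Q)$. We have
$|q|\leq1/\eps$. So by \eqref{eq:sweep}, for each $c\in C$ there is $j\geq1$ with
$p_{Q_{j-1}(c)}\leq q\leq p_{Q_j(c)}$, and then $Q_j(c)$ is aligned. It follows
that $\Omega_p$ is contained in the union of the sets $N_Q$ with $Q$ aligned.

Along a segment of an aligned node $Q\in\cQ_j$, the derivative of $F$ with respect
to $y$ is $a_1(q-p_Q)$. By \eqref{eq:short}, $F$ varies by at most $3Rr_j$ on that
segment. Since $F$ is $2R$-Lipschitz, $F(N_Q)$ has Lebesgue measure at most
$K_2w_Q$, where $K_2=3R+4R(D+3)$.

Neither $w_Q$ nor $p_Q-p$ depends on $p$. Hence a given node $Q$ is aligned only
for $p$ in an interval of length $2\rho(Q)$. By \eqref{eq:count}, the set in (iii)
has measure at most
\[
 \sum_{j=1}^J\sum_{Q\in\cQ_j}2\rho(Q)\,K_2w_Q\leq2K_1K_2\,\rho(C).
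\]
The constants $K_1$ and $K_2$ do not depend on $J$ or $\rho$. So
Lemma~\ref{lem:weights} allows us to make this at most $\eta$.
\end{proof}

We can now prove the proposition, by applying Lemma~\ref{lem:blind} separately to
each small range of gradients.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume that $l=1$ and $\eps\leq1$. Choose $R\geq1$ such that
$|\nabla(L-L')|\leq R$ and $|(L-L')(0)|\leq R$ for all $L,L'\in\cK$. Let
$\beta\leq\eps/2$ be given by Lemma~\ref{lem:blind} for $R$ and $\eps/2$. Choose
$L_1,\dots,L_N\in\cK$ so that the compact sets
\[
 \cK_i=\{L\in\cK:|\nabla(L-L_i)|\leq\beta\}
\]
cover $\cK$. Then take $\eta>0$ with $N\eta\,\mu(\cK)\leq\eps$.

Put $\cW_i=\{L'\in\cK:|\partial_1(L'-L_i)|\geq\eps/2\}$. By (i), the set of triples
$(p,h,L')$ for which the graph of $L'-L_i$ meets $\Omega_{p,h}$ is open. By (iii)
and Fubini's theorem, the family $\{\Omega_{p,h}\}$ has a member $\Omega^i$ for
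which
\[
 \cB_i=\{L'\in\cW_i:\text{the graph of $L'-L_i$ meets }\Omega^i\}
\]
satisfies $\mu(\cB_i)\leq\eta\,\mu(\cK)$. Let $\cB=\bigcup_i\cB_i$. Then
$\mu(\cB)\leq\eps$.

For $L\in\cK_i$, property (ii) gives an $\eps$-small map $u$ such that the graph of
$L-L_i$ over $(\id+u)(C)$ lies in $\Omega^i$. This piece of the graph is compact
and $\Omega^i$ is open. Hence there is $\delta>0$ such that
\begin{equation}\label{eq:margin}
 \bigl(x,(\tilde L-L_i)(x)+v\bigr)\in\Omega^i
 \qquad\bigl(x\in(\id+u)(C),\ |v|<\delta\bigr)
\end{equation}
for all $\tilde L$ in a neighbourhood of $L$. Finitely many such neighbourhoods
cover $\cK_i$. We can therefore partition $\cK$ into finitely many Borel sets, each
contained in some $\cK_i$, on each of which \eqref{eq:margin} holds with one map
$u$. This defines $u_L$, and we take the smallest of the numbers $\delta$.

Let $L,L',c$ be as in the statement, and let $i$ be the index assigned to $L$.
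Since $\beta\leq\eps/2$, we have $L'\in\cW_i\setminus\cB_i$. So the graph of
$L'-L_i$ misses $\Omega^i$. Now \eqref{eq:margin}, with $\tilde L=L$, gives
\eqref{eq:key}.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

We first fix coordinates. We may replace $\lambda$ by a finite measure with the
same null sets. Write $\R^n=\R^k\times\R^m$, and let $\cA$ be the open set of planes
$V$ that are graphs of affine maps
\[
 L_V=(L_V^1,\dots,L_V^m)\colon\R^k\to\R^m .
\]
A given plane belongs to $\cA$ for almost every choice of orthonormal coordinates.
By Fubini's theorem, almost every choice of coordinates is therefore
\emph{admissible}, in the sense that $\cA$ has full $\lambda$-measure.

For the necessity of polarity we use the following projection theorem. Here
$G(n,k)$ is the Grassmannian with its invariant probability measure.

\begin{lemma}[{\cite[Theorem~9.7]{Mattila1995}}]\label{lem:mattila}
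Let $\mu$ be a compactly supported Radon measure on $\R^n$ with
$I_m(\mu):=\iint|x-y|^{-m}\,d\mu(x)\,d\mu(y)<\infty$. Then for almost every
$U\in G(n,k)$, the orthogonal projection of $\mu$ to $U^\perp$ is absolutely
continuous with respect to $\HH^m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:copies}]
(a)$\Rightarrow$(b). Use admissible coordinates. For $t=1,2,\dots$, let $\cA_t$ be
the compact set of $V\in\cA$ such that $|\nabla L_V^i|\leq t$ and $|L_V^i(0)|\leq t$
for all $i$. Choose a sequence $(i_t,l_t)$ in which each pair in
$\{1,\dots,m\}\times\{1,\dots,k\}$ occurs infinitely often. Fix any
$\delta_0\in(0,1]$.

We construct numbers $\delta_t>0$, Borel sets $\cB_t\subset\cA_t$, and bi-Lipschitz
maps $\phi_V^t\colon C\to\R^k$ for $V\in\cA$. For each $t$, the map
$V\mapsto\phi_V^t$ will be Borel and take finitely many values. Start with
$\phi_V^0=\id$. At stage $t\geq1$, put
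\[
 \eps_t=2^{-t-2}\min_{0\leq s<t}\frac{\delta_s}{s+1}.
\]
There are finitely many sets $\phi_V^{t-1}(C)$, say $N$. Each is compact, uniformly
disconnected and polar. Apply Proposition~\ref{prop:key} to each of them, with
\[
 \cK=\{L_V^{i_t}:V\in\cA_t\},\qquad l=l_t,\qquad\eps=\eps_t/N,
\]
and with $\mu$ the image of $\lambda|_{\cA_t}$ under $V\mapsto L_V^{i_t}$.

For $V\in\cA_t$, let $u$ be the map that the proposition assigns to the function
$L_V^{i_t}$ and the set $\phi_V^{t-1}(C)$, and put
$\phi_V^t=(\id+u)\circ\phi_V^{t-1}$. For $V\notin\cA_t$, put
$\phi_V^t=\phi_V^{t-1}$. Let $\delta_t$ be the least of the $N$ numbers $\delta$.
Let $\cB_t$ consist of those $W\in\cA_t$ for which $L_W^{i_t}$ lies in one of the
$N$ exceptional sets. Then $\lambda(\cB_t)\leq\eps_t$, and
\begin{equation}\label{eq:stage}
 \bigl|(L_V^{i_t}-L_W^{i_t})(\phi_V^t(c))\bigr|\geq\delta_t
\end{equation}
whenever $c\in C$, $V\in\cA_t$, $W\in\cA_t\setminus\cB_t$ and
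$|\partial_{l_t}(L_V^{i_t}-L_W^{i_t})|\geq\eps_t$.

The maps $\phi_V^t$ converge uniformly to a map $\phi_V$, and
\begin{equation}\label{eq:limit}
 \|\phi_V-\phi_V^t\|_\infty\leq\sum_{s>t}\eps_s\leq\frac{\delta_t}{4(t+1)}
 \qquad(t\geq0).
\end{equation}
Each stage multiplies distances by a factor in $[1-\eps_t,1+\eps_t]$, and
$\sum_t\eps_t\leq1/4$. Hence $\phi_V$ is bi-Lipschitz. Define
\begin{equation}\label{eq:Phi}
 \Phi(V,c)=\bigl(\phi_V(c),L_V(\phi_V(c))\bigr),\qquad
 \cG=\cA\setminus\limsup_{t\to\infty}\cB_t .
\end{equation}
The map $\Phi$ is Borel, and $\Phi(V,\cdot)$ is a bi-Lipschitz embedding into $V$.
By the Borel--Cantelli lemma, $\cG$ has full measure.

Let $V\in\cA$ and $W\in\cG$ be distinct. If $L_V-L_W$ is constant, then
$V\cap W=\emptyset$. Otherwise $\partial_l(L_V^i-L_W^i)\neq0$ for some pair
$(i,l)$. Then \eqref{eq:stage} applies for all large $t$ with $(i_t,l_t)=(i,l)$.
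For such $t$ the function $L_V^i-L_W^i$ is $2t$-Lipschitz, so \eqref{eq:limit} gives
\[
 \bigl|(L_V^i-L_W^i)(\phi_V(c))\bigr|\geq\delta_t/2>0\qquad(c\in C).
\]
Thus $\Phi(V,c)\notin W$, which proves \eqref{eq:private}. We record for later use
that $|\phi_V(c)-c|\leq\delta_0$, by \eqref{eq:limit}.

\smallskip
(b)$\Rightarrow$(c) is immediate.

\smallskip
(c)$\Rightarrow$(a). We use an energy estimate in the spirit of \cite{Mattila1981}.
Suppose that (c) holds and that $C$ carries a probability measure $\nu$ with
$I_{\log}(\nu)<\infty$. By Fubini's theorem we can choose coordinates in which
$V_z=\R^k\times\{z\}$ belongs to $\cG$ for almost every $z\in\R^m$. Write
$\Phi(V_z,c)=(\psi_z(c),z)$. By Lusin's theorem, there is a compact set $Z$ of such
$z$, of positive measure, on which $z\mapsto\psi_z$ is continuous in the uniform
norm and the maps $\psi_z$ are uniformly bi-Lipschitz. The set
\[
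 X=\{(\psi_z(c),z):c\in C,\ z\in Z\}
\]
is compact. It carries the measure $\mu=\int_Z\nu_z\times\delta_z\,dz$, where
$\nu_z=(\psi_z)_\#\nu$.

If $S\subset\R^k$ and $S'\subset\R^m$ are dyadic cubes of side $2^{-j}$, the
Cauchy--Schwarz inequality gives
\[
 \mu(S\times S')^2\leq2^{-jm}\int_{Z\cap S'}\nu_z(S)^2\,dz .
\]
Summing over the cubes of each side $2^{-j}$, we find
\[
 I_m(\mu)\lesssim\mu(X)^2+\sum_{j\geq0}2^{jm}\sum_{S,S'}\mu(S\times S')^2
 \lesssim\mu(X)^2+\int_Z\bigl(1+I_{\log}(\nu_z)\bigr)\,dz<\infty .
\]
By Lemma~\ref{lem:mattila}, the planes that meet $X$ have positive invariant
measure. But by \eqref{eq:private}, a plane of $\cG$ that meets $X$ is one of the
parallel planes $V_z$, and these form a null set. This is a contradiction.
\end{proof}

\begin{remark}
Take $k=n-1$, and identify $\cA$ with $\R^n$ through the coefficients of $L_V$. The
planes through $\Phi(V,c)$ then form a hyperplane of $\R^n$ containing the point
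$V$, and the proof shows that this hyperplane misses $\cG\setminus\{V\}$. So every
$\sigma$-finite Borel measure on $\R^n$ has a null set that contains, for every point
of $\R^n$, a family of hyperplanes punctured at that point and indexed by $C$. Nikodym
sets of this type were constructed for Lebesgue measure in \cite{Davies,Falconer1986}
and for arbitrary planar measures in \cite{CsornyeiDavies}.
\end{remark}

It remains to apply Theorem~\ref{thm:copies} to polar sets of large packing
dimension.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first construct, for $0<s<k$, a compact uniformly disconnected polar set
$C(s)\subset\R^k$ with $\dimP C(s)=s$. Put $\tau=2^{-k/s}<1/2$. For
$S\subset\{1,2,\dots\}$, write $\sigma_j=\#(S\cap[1,j])$. By including and omitting
sufficiently long blocks of integers in turn, choose $S$ so that
\[
 \limsup_{j\to\infty}\frac{\sigma_j}{j}=1,\qquad
 \sum_{j\geq1}2^{-k\sigma_j}=\infty .
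\]
Let
\[
 C(s)=\Bigl\{(1-\tau)\sum_{j\in S}\tau^{j-1}\xi_j:\ \xi_j\in\{0,1\}^k\Bigr\}.
\]
At level $j$ this set is covered by $2^{k\sigma_j}$ cubes of side $\tau^j$. Each cube
meets $C(s)$, and their mutual distances are at least $(1-2\tau)\tau^{j-1}$. Hence
$C(s)$ is uniformly disconnected. Every nonempty relatively open subset has upper box
dimension $s$, so $\dimP C(s)=s$ by Baire's theorem. For any probability measure $\nu$
on $C(s)$, the Cauchy--Schwarz inequality gives
\[
 (\nu\times\nu)\{(x,y):|x-y|\leq\sqrt k\,\tau^j\}\geq2^{-k\sigma_j}.
\]
Summing over $j$ shows that $I_{\log}(\nu)=\infty$. So $C(s)$ is polar.

Now use admissible coordinates. Let $(q_t)_{t\geq1}$ list each rational number in
$(0,k)$ infinitely often. Let $C_t$ be a similar copy of $C(q_t)$ contained in a ball
$B(x_t,1/t)\subset\R^k$, with $x_t$ to be chosen. Let $\Phi_t$ and $\cG_t$ be given by
\eqref{eq:Phi} for $C_t$, with $\delta_0=1/t$. By Lusin's theorem there is a compact
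set $\cV_t\subset\cG_t\cap\{f>q_t\}$ such that
\[
 \lambda(\{f>q_t\}\setminus\cV_t)\leq2^{-t}
\]
and $V\mapsto\Phi_t(V,\cdot)$ is continuous on $\cV_t$ in the uniform norm. Then
$E_t=\Phi_t(\cV_t\times C_t)$ is compact, and
\begin{equation}\label{eq:location}
 E_t\subset\{(x,L_V(x)):|x-x_t|\leq2/t,\ V\in\cV_t\}.
\end{equation}

Let $W\in\bigcap_t\cG_t$. By \eqref{eq:private}, the set $E_t\cap W$ is a bi-Lipschitz
copy of $C_t$ if $W\in\cV_t$, and it is empty otherwise. Packing dimension is
countably stable, so
\begin{equation}\label{eq:sup}
 \dimP\Bigl(W\cap\bigcup_tE_t\Bigr)=\sup\{q_t:W\in\cV_t\},
\end{equation}
where the empty supremum is $0$. This is at most $f(W)$. For each rational
$q\in(0,k)$, almost every $W$ with $f(W)>q$ lies in some $\cV_t$ with $q_t=q$. Hence
\eqref{eq:sup} equals $f(W)$ almost everywhere. If we take $x_t=te_1$, then by
\eqref{eq:location} each bounded set meets only finitely many $E_t$. Thus
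$E=\bigcup_tE_t$ is closed and satisfies \eqref{eq:main}.

Finally, suppose that $f$ vanishes outside a compact set of planes. Admissible
coordinate systems are dense and $G(n,k)$ is compact. So we can split $\{f>0\}$ into
finitely many Borel sets, on each of which the coefficients of $L_V$ are bounded in
some admissible coordinate system. It suffices to treat the restriction of $f$ to one
of these sets, extended by zero, and then to take the union of the resulting compact
sets. We may thus assume that all $V$ with $f(V)>0$ lie in $\cA$ and have bounded
coefficients. Choose $R$ with $|L_V(0)|\leq R$ for these planes, and take $x_t=0$. By
\eqref{eq:location}, $E_t$ lies within distance $O(1/t)$ of the compact set
\[
 \Sigma=\{0\}\times\{z\in\R^m:|z|\leq R\}.
\]
Hence $E=\Sigma\cup\bigcup_tE_t$ is compact. Each plane in $\cA$ meets $\Sigma$ in at
most one point, so \eqref{eq:main} follows again from \eqref{eq:sup}.
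\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M.~Bateman and N.~H. Katz, \emph{Kakeya sets in Cantor directions},
Math. Res. Lett. \textbf{15} (2008), 73--81.

\bibitem{CFMMT} A.~Chang, R.~Fraser, A.~McDonald, M.~Meyer and K.~Taylor,
\emph{Prescribed projections for a general class of maps and efficient covering by
variable plane curves}, arXiv:2609.31602.

\bibitem{CsornyeiDavies} M.~Cs\"ornyei, \emph{How to make Davies' theorem visible},
Bull. London Math. Soc. \textbf{33} (2001), 59--66.

\bibitem{Csornyei} M.~Cs\"ornyei, \emph{On planar sets with prescribed packing
dimensions of line sections}, Math. Proc. Cambridge Philos. Soc. \textbf{130} (2001),
523--539.

\bibitem{Davies} R.~O. Davies, \emph{On accessibility of plane sets and differentiation
of functions of two real variables}, Proc. Cambridge Philos. Soc. \textbf{48} (1952),
215--232.

\bibitem{Falconer1986} K.~J. Falconer, \emph{Sets with prescribed projections and
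Nikodym sets}, Proc. London Math. Soc. (3) \textbf{53} (1986), 48--64.

\bibitem{FH} K.~J. Falconer and J.~D. Howroyd, \emph{Packing dimensions of projections
and dimension profiles}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997),
269--286.

\bibitem{FJ} K.~J. Falconer and M.~J\"arvenp\"a\"a, \emph{Packing dimensions of sections
of sets}, Math. Proc. Cambridge Philos. Soc. \textbf{125} (1999), 89--104.

\bibitem{FJM} K.~J. Falconer, M.~J\"arvenp\"a\"a and P.~Mattila, \emph{Examples
illustrating the instability of packing dimensions of sections}, Real Anal. Exchange
\textbf{25} (2000), 629--640.

\bibitem{JJL} E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a and M.~Llorente, \emph{Local
dimensions of sliced measures and stability of packing dimensions of sections of sets},
Adv. Math. \textbf{183} (2004), 127--154.

\bibitem{JM} M.~J\"arvenp\"a\"a and P.~Mattila, \emph{Hausdorff and packing dimensions
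and sections of measures}, Mathematika \textbf{45} (1998), 55--77.

\bibitem{Keich} U.~Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the
Minkowski dimension in $\R^2$}, Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem{Lyons} R.~Lyons, \emph{Random walks, capacity and percolation on trees},
Ann. Probab. \textbf{20} (1992), 2043--2088.

\bibitem{Marstrand} J.~M. Marstrand, \emph{Some fundamental geometrical properties of
plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954),
257--302.

\bibitem{Mattila1975} P.~Mattila, \emph{Hausdorff dimension, orthogonal projections and
intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975),
227--244.

\bibitem{Mattila1981} P.~Mattila, \emph{Integralgeometric properties of capacities},
Trans. Amer. Math. Soc. \textbf{266} (1981), 539--554.

\bibitem{Mattila1995} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean
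Spaces}, Cambridge University Press, 1995.

\bibitem{Kakeya2026} \emph{Planar Kakeya averages and restricted Radon transforms with
general direction measures}, preprint, arXiv:2612.50613.

\end{thebibliography}

\end{document}
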